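\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{reduction}{Reduction Rule}
\newtheorem{branching}{Branching Rule}
\newenvironment{proofof}{\noindent\textit{Proof of claim. }}{\hfill$\Diamond$\par\smallskip}
\newenvironment{reminder}[1]{\smallskip\noindent\textbf{Reminder of #1.}\ \em}{\par}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\YES}{\textsc{Yes}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{\textbf{A $2^{O(k\log k)}$ FPT algorithm for packing planar minors\\ and every treewidth-bounding CMSO class}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

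\begin{abstract}
For a fixed graph $H$, the parameterized \textsc{$H$-minor packing} problem asks whether an $n$-vertex graph has $k$ vertex-disjoint subgraphs that each contain $H$ as a minor. When $H$ is planar, the dual covering problem has had single-exponential algorithms since 2012. For packing, the tight Erd\H{o}s--P\'osa theorem gives time $2^{O(k\log^2k)}\cdot n^{O(1)}$, and to our knowledge nothing faster was known even for $H=K_4$. We give a deterministic algorithm with running time $2^{O(k\log k)}\cdot n^2$ for every planar $H$. The same bound holds for packing the members of any class that is definable in counting monadic second-order logic, provided that every graph of large treewidth contains a member as a subgraph.
\end{abstract}

\section{Introduction}

Let $\C$ be a fixed class of graphs. In the \textsc{$\C$-packing} problem we are given an $n$-vertex graph $G$ and a parameter $k$, and must decide whether $G$ has $k$ vertex-disjoint subgraphs that belong to $\C$. When $\C$ consists of the graphs with a minor in a finite family $\F$, we speak of \textsc{$\F$-minor packing}. Its dual is \textsc{$\F$-minor cover}, which asks for $k$ vertices meeting all such subgraphs. The family $\{K_2\}$ pairs \textsc{Maximum Matching} with \textsc{Vertex Cover}, and $\{K_3\}$ pairs \textsc{Cycle Packing} with \textsc{Feedback Vertex Set}.

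Suppose that $\F$ contains a planar graph. Then the covering problem can be solved in time $2^{O(k)}\cdot n^{O(1)}$. Kim, Paul and Philip~\cite{KPP} proved this for $\F=\{K_4\}$, Fomin et al.~\cite{FLMS} for families of connected graphs, and Kim et al.~\cite{KLP} in general.

Less is known about packing. The general method is to bound the treewidth of the no-instances and then use dynamic programming. Following Robertson and Seymour~\cite{RS} and Chekuri and Chuzhoy~\cite{CC}, Cames van Batenburg et al.~\cite{CHJR} obtained the treewidth bound $O(k\log k)$. The usual dynamic program has $2^{O(\tw\log\tw)}$ states, so the running time is $2^{O(k\log^2k)}\cdot n^{O(1)}$. Neither step can be improved by itself. Already for cycles the treewidth bound is tight, and the factor $\log\tw$ cannot be dropped unless $\mathrm{FPT}=\mathrm{W[1]}$, as Molter~\cite{Mol} showed by adapting a construction of Cygan et al.~\cite{CNP}. Lokshtanov et al.~\cite{LMSZ} nevertheless saved a factor $\log\log k$ in the exponent for \textsc{Cycle Packing}. Their arguments are specific to cycles, and we know of no such improvement for $K_4$ or for general planar minors.

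Call $\C$ \emph{treewidth-bounding} if every graph of sufficiently large treewidth has a subgraph in $\C$. We write CMSO for monadic second-order logic with vertex sets, edge sets and modular counting.

\begin{theorem}\label{th:main}
For every treewidth-bounding CMSO-definable class $\C$, the \textsc{$\C$-packing} problem can be solved deterministically in time $2^{O(k\log k)}\cdot n^2$. In particular, this holds for \textsc{$\F$-minor packing} whenever the finite family $\F$ contains a planar graph.
\end{theorem}

The second statement follows from the first, since minor containment is CMSO-definable and graphs of large treewidth contain any fixed planar graph as a minor~\cite{RS}. The members of $\C$ need not be connected or have bounded degree. The theorem also covers classes that are not defined by minors, such as the cycles whose length is divisible by a fixed integer~\cite{Tho}.

Our starting point is the \emph{branch-or-reduce} scheme of Kim, Paul and Philip~\cite{KPP}. They fix a set $S$ whose removal leaves bounded treewidth and scan a decomposition of $G-S$ from the leaves. A part with many attachments to $S$ gives something to branch on. A large part with few attachments is a protrusion, and it is replaced without touching $S$. We adapt this scheme in three ways. First, we use it to \emph{count} the ways in which forests of bounded degree can connect $S$, and we replace protrusions only by minors of themselves. Second, we branch on the edges around a minor model whose size need not be constant. The denser the reduced graph is, the smaller the model can be chosen, and a concave measure balances these two effects over all densities. (A trade-off of this kind, for cycles and at a single threshold, appears in~\cite{LMSZ}.) Third, we show that every packing is supported by such a forest, and can be recovered from it in time single-exponential in $|S|+k$. The idea of speeding up a dynamic program by counting its realizable states is familiar from the Catalan structures of Dorn et al.~\cite{DFT}.

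\section{Notation and preliminaries}

Graphs are finite and simple. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $\log x$ for $\log_2\max\{x,2\}$. We fix a class $\C$ of nonempty graphs as in Theorem~\ref{th:main} and assume $k\ge1$. All constants, including those in the $O$-notation, depend only on $\C$. Statements marked by $\star$ are proved in the appendix.

\head{Minors.}
A \emph{model} of a graph $J$ in $G$ assigns disjoint connected \emph{branch sets} to the vertices of $J$, so that the branch sets of adjacent vertices are joined by an edge. A \emph{boundaried graph} is a pair $(G,T)$ with $T\subseteq V(G)$. We call $(J,T)$ a \emph{rooted minor} of $(G,T)$ if $J$ has a model in $G$ in which the branch set of each $v\in T$ contains $v$.

\head{Tree decompositions.}
Unless stated otherwise, tree decompositions are rooted and binary. The bag of a node $\alpha$ is $X_\alpha$, and $V_\alpha$ is the union of the bags at or below $\alpha$. A \emph{nice} decomposition has empty root and leaf bags, and its other nodes introduce a vertex, introduce an edge, forget a vertex or join two equal bags. Each edge is introduced exactly once~\cite{book}. The following fact is standard (see~\cite{FLMS,KLP}).

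\begin{observation}\label{ob:lca}
The closure of $x$ nodes of a rooted tree under lowest common ancestors has at most $2x$ nodes. Each component left by deleting the closure is adjacent to at most two of its nodes.
\end{observation}

\head{Modulators.}
Fix $w\ge2$ such that every graph of treewidth at least $w$ has a subgraph in $\C$. From now on $H$ is the $w\times w$ grid, $h=w^2$, and $\nu(G)$ is the maximum number of disjoint $H$-models in $G$. Taking minors does not increase $\nu$. Since $\tw(H)=w$, an instance with $\nu(G)\ge k$ is a \YES-instance.

\begin{proposition}[\cite{RS,CHJR}]\label{pr:ep}
There are constants $t$ and $c_0$ such that every $H$-minor-free graph has treewidth at most $t$, and every graph $G$ with $\nu(G)<k$ can be made $H$-minor-free by deleting at most $\sigma:=\lceil c_0k\log k\rceil$ vertices.
\end{proposition}

A \emph{modulator} of $G$ is a set $S$ with $\tw(G-S)\le t$. We put $b:=h+2t+1$.

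\head{Types.}
Two boundaried graphs $(L,B)$ and $(L',B)$ have the same \emph{type} if $L\cup K\in\C\Leftrightarrow L'\cup K\in\C$ for every graph $K$ that meets $L$ and $L'$ only in vertices of $B$.

\begin{proposition}[\cite{Cou}, see also~\cite{BFL}]\label{pr:types}
There are finitely many types over each finite set $B$.
\end{proposition}

Suppose that $V(L_1)\cap V(L_2)\subseteq B_1\cap B_2$ and $B\subseteq B_1\cup B_2$. By the definition, the types of $(L_1,B_1)$ and $(L_2,B_2)$ determine the type of $(L_1\cup L_2,B)$. For boundaries of bounded size this composition is given by a finite table, which we build into the algorithm. A member of $\C$ is \emph{minimal} if none of its proper subgraphs is in $\C$.

\begin{lemma}[$\star$]\label{le:span}
There is a constant $\Delta\ge2$ such that every minimal member of $\C$ has a spanning forest with maximum degree at most $\Delta$ and at most $\Delta$ components.
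\end{lemma}

\head{Shapes and profiles.}
A \emph{$\Delta$-forest} of $G$ is an acyclic spanning subgraph of maximum degree at most $\Delta$; it may have isolated vertices. Let $F$ be such a forest and $T\subseteq V(F)$. Keep only $T$ and the paths of $F$ between vertices of $T$, and suppress the vertices of degree two outside $T$. The resulting forest, up to isomorphisms fixing $T$ pointwise, is the \emph{shape} $\sh(F,T)$. Its vertices outside $T$ have degree at least three, so it has at most $2|T|$ vertices. Hence there are $2^{O(|T|\log|T|)}$ shapes on $T$. The \emph{profile} of $(G,T)$ is
\[
\Pi(G,T):=\{\sh(F,T): F\text{ is a $\Delta$-forest of }G\}.
\]
For shapes $\pi_1,\pi_2$ on $T_1,T_2$, let $\pi_1\oplus\pi_2$ be the multigraph obtained by gluing them along $T_1\cap T_2$.

\begin{lemma}\label{le:glue}
Let $(G_1,T_1)$ and $(G_2,T_2)$ be edge-disjoint with $V(G_1)\cap V(G_2)\subseteq T_1\cap T_2$, and let $T\subseteq T_1\cup T_2$.
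\begin{enumerate}
\item[(a)] If $F$ is a $\Delta$-forest of $G_1\cup G_2$ and $\pi_i=\sh(F\cap G_i,T_i)$, then $\sh(F,T)=\sh(\pi_1\oplus\pi_2,T)$.
\item[(b)] $\Pi(G_1\cup G_2,T)$ consists of the shapes $\sh(\pi_1\oplus\pi_2,T)$ such that $\pi_i\in\Pi(G_i,T_i)$ and $\pi_1\oplus\pi_2$ is a forest of maximum degree at most $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex of $G_i-T_i$ lies outside $T$ and has all its edges in $G_i$. So $\pi_1\oplus\pi_2$ arises from $F$ by deleting vertices of degree at most one and suppressing vertices of degree two, all outside $T$. These operations preserve the shape on $T$, acyclicity and the degree bound. This proves (a) and one inclusion in (b). Conversely, if $\pi_i\in\Pi(G_i,T_i)$, then $G_i$ contains a subdivision of $\pi_i$ that fixes $T_i$. The union of the two subdivisions is a subdivision of $\pi_1\oplus\pi_2$.
\end{proof}

Taking $G_2$ empty, we see that $\Pi(G,T)$ determines $\Pi(G,T')$ for every $T'\subseteq T$.

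\section{The algorithm}

The algorithm finds a modulator $S$, computes the profile $\Pi(G,S)$, and searches for a packing along each shape in the profile. Reduction and branching rules serve to show that the profile is small.

\head{From packings to forests.}
A packing can connect the vertices of $S$ in $2^{\Theta(|S|\log|S|)}$ conceivable ways, which is the source of the exponent $k\log^2k$. The logarithmic factor is spent only on deciding which vertex of $S$ plays which role. The forests of Lemma~\ref{le:span} carry almost all of this information.

\begin{lemma}[$\star$]\label{le:decide}
Given $(G,k)$, a modulator $S$ with $|S|\le\sigma$, and $\Pi(G,S)$, one can solve \textsc{$\C$-packing} in time $|\Pi(G,S)|\cdot2^{O(k\log k)}\cdot n$.
\end{lemma}

Our main task is therefore to prove the following bound.

\begin{theorem}\label{th:count}
There is a constant $c$ such that $|\Pi(G,T)|\le2^{c(|T|+k\log k)}$ for every boundaried graph $(G,T)$ with $\nu(G)<k$.
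\end{theorem}

Both terms in the exponent are needed: take $T=V(G)$, and let $G$ be a path or $K_{2k}$. We prove Theorem~\ref{th:count} with a search tree whose nodes, called \emph{instances}, are boundaried graphs. The algorithm never builds this tree, so the rules below need no efficient implementation.

\subsection{Reduction rule}

\begin{reduction}[Protrusion rule]\label{rr}
If $(G,T)$ has a rooted minor $(G',T)$ with fewer vertices and the same profile, replace $(G,T)$ by $(G',T)$.
\end{reduction}

An instance is \emph{reduced} if the rule does not apply. A \emph{protrusion} of $(G,T)$ is a set $X\subseteq V(G)\setminus T$ with $|N(X)|\le b$ and $\tw(G[X])\le t$. It need not be connected. Like the disjoint protrusions of~\cite{KPP}, it avoids the vertices that must be preserved.

\begin{lemma}[$\star$]\label{le:prot}
There is a constant $\gamma$ such that every protrusion of a reduced instance has at most $\gamma$ vertices.
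\end{lemma}

We locate protrusions by a bottom-up scan. For $\theta=\infty$ the next lemma is essentially the bag marking procedure of~\cite{KLP}. For $\theta=h$ it also sets aside a few vertices with many attachments, in the spirit of the near-protrusions of~\cite{FLMS}.

\begin{lemma}[$\star$]\label{le:mark}
Let $S$ be a modulator of $G$ and let $\theta\in\{h,\infty\}$. There are sets $A\subseteq S$ and $Y\subseteq V(G)\setminus S$, disjoint connected sets $Q_1,\dots,Q_\rho\subseteq V(G)\setminus S$, and $h$-element sets $N_i\subseteq N(Q_i)\cap S$ such that:
\begin{enumerate}
\item[(a)] $|Y|\le2(t+1)\rho$, and $|Q_i\cap Y|\le t+1$ for every $i$;
\item[(b)] no set occurs more than $\theta$ times among $N_1,\dots,N_\rho$, and the sets occurring exactly $\theta$ times partition $A$ (so $A=\emptyset$ if $\theta=\infty$);
\item[(c)] every component of $G-(S\cup Y)$ has at most $b$ neighbors outside $A$.
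\end{enumerate}
\end{lemma}

It follows that a reduced instance that is much larger than its modulator contains a small $H$-model. A model of logarithmic size is already provided by the main technical theorem of~\cite{CHJR} under a similar hypothesis. What we need in addition is the denominator $\log D$.

\begin{lemma}[$\star$]\label{le:small}
There are constants $D_0\ge2$ and $c_1\ge1$ with the following property. Let $(G,T)$ be reduced, let $S\supseteq T$ be a modulator, and let $s\ge\max\{|S|,1\}$. If $G$ has $m=Ds$ edges with $D\ge D_0$, then $G$ has an $H$-model with at most $c_1\log m/\log D$ vertices.
\end{lemma}

\subsection{Branching rules}

A branching rule turns $(G,T)$ into a list of instances $(G_i,T_i)$, possibly with repetitions. It is \emph{safe} if $|\Pi(G,T)|\le\sum_i|\Pi(G_i,T_i)|$.

\begin{branching}[Model rule]\label{br:model}
Let $M$ be the vertex set of an $H$-model, and let $E_M$ be the set of edges with an end in $M$. For every $R\subseteq E_M$ with $|R|\le\Delta|M|$, create the instance $(G-M,T_R)$, where $T_R:=(T\cup V(R))\setminus M$.
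\end{branching}

\begin{branching}[Apex rule]\label{br:apex}
Let $A\cup T\subseteq Z\subseteq V(G)$, and suppose that every component of $G-Z$ has at most $b$ neighbors outside $A$. For every set $B$ with $A\subseteq B\subseteq Z$ and $|B|\le(1+\Delta b)|A|$, and for every shape on $B$, create the instance $(G-A,T_B)$, where $T_B:=(T\cup B)\setminus A$.
\end{branching}

\begin{lemma}\label{le:safe}
Both branching rules are safe.
\end{lemma}
\begin{proof}
Let $F$ be a $\Delta$-forest of $G$. For the model rule put $R=E(F)\cap E_M$, so that $|R|\le\Delta|M|$. The forest $F$ is the union of $F-M$ and the graph $(M\cup V(R),R)$. Regard all vertices of the latter as its boundary. By Lemma~\ref{le:glue}(a), $\sh(F,T)$ is determined by $R$ and by $\sh(F-M,T_R)\in\Pi(G-M,T_R)$.

For the apex rule let $W$ be the set of neighbors of $A$ in $F$, so that $|W|\le\Delta|A|$. Let $U$ be the union of the components of $G-Z$ that meet $W$, and put $B=A\cup(W\cap Z)\cup N_G(U)$. Each vertex of $W$ contributes at most $b$ vertices to $B\setminus A$, so $B$ has the permitted size. Let $F_1$ have vertex set $B\cup U$ and all edges of $F$ with an end in $A\cup U$. Let $F_2=F-(A\cup U)$. Then $F=F_1\cup F_2$, and the two forests share only the vertices of $B\setminus A$. Hence $\sh(F,T)$ is determined by $B$, by $\sh(F_1,B)$ and by $\sh(F_2,T_B)$. Adding $U$ to $F_2$ as isolated vertices shows that the last shape lies in $\Pi(G-A,T_B)$.
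\end{proof}

\subsection{Algorithm and complexity analysis}

We first use the protrusion rule and the model rule to prove a bound that still depends on the size of the graph. One application of the apex rule will remove this dependence.

\begin{lemma}\label{le:tree}
If $G$ has $n$ vertices and $\nu(G)<k$, then $|\Pi(G,T)|\le2^{O(|T|+k\log(kn))}$.
\end{lemma}
\begin{proof}
Fix $m_0:=\max\{|E(G)|,2\}$ and $s:=\sigma+|T|+k\Delta c_1\log m_0$. Starting from $(G,T)$, treat each instance as follows.
\begin{enumerate}
\item[(a)] Apply Reduction Rule~\ref{rr} exhaustively. Let $m$ be the number of remaining edges, and put $D=m/s$.
\item[(b)] If $D<D_0$, the instance is a leaf.
\item[(c)] Otherwise apply Branching Rule~\ref{br:model} to the model given by Lemma~\ref{le:small}.
\end{enumerate}

We check that Lemma~\ref{le:small} applies in step (c). Each branching decreases $\nu$, so the tree has depth less than $k$. Each branching adds at most $\Delta|M|\le\Delta c_1\log m_0$ vertices to the boundary. Every graph in the tree is a minor of $G$, and so has a modulator of size at most $\sigma$ by Proposition~\ref{pr:ep}. This modulator and the current boundary together have at most $s$ vertices, as required.

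To a graph $G'$ with $m$ edges we assign the measure
\[
\mu(G'):=4\Delta c_1\,\nu(G')\ln m_0+\frac{sm}{m+s}.
\]
It is nonnegative and does not increase under taking minors.

\begin{claim}\label{cl:measure}
If step (c) creates $d$ instances from a graph $G'$, then $\mu(G'-M)\le\mu(G')-\ln d$.
\end{claim}
\begin{proofof}
Put $f=|E_M|$ and $x=s^2/(m+s)^2$. Since $D\ge2$, we have $1\ge x=(D+1)^{-2}\ge D^{-4}$. Lemma~\ref{le:small} gives $D^{|M|}\le m^{c_1}$. Therefore
\[
d=\sum_{i\le\Delta|M|}\binom fi\le x^{-\Delta|M|}(1+x)^f\le D^{4\Delta|M|}\,e^{xf}\le m_0^{4\Delta c_1}\,e^{xf}.
\]
Deleting $M$ decreases the first term of $\mu$ by at least $4\Delta c_1\ln m_0$. It decreases the second term by
\[
\frac{sm}{m+s}-\frac{s(m-f)}{m-f+s}=\frac{s^2f}{(m+s)(m-f+s)}\ge xf.
\]
The two decreases add up to at least $\ln d$.
\end{proofof}

By Claim~\ref{cl:measure} and induction, the tree has at most $e^{\mu(G)}\le m_0^{4\Delta c_1k}e^s$ leaves. A leaf has fewer than $D_0s$ edges, so its profile has at most $2^{D_0s}$ shapes. By Lemma~\ref{le:safe}, $|\Pi(G,T)|$ is at most the product of these two numbers. The lemma follows since $s=O(|T|+k\log(kn))$.
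\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
Put $y=k+|T|+1$, and take a modulator $S\supseteq T$ with $|S|\le\sigma+|T|$. Apply Lemma~\ref{le:mark} with $\theta=h$, and put $Z=S\cup Y$. Then $\rho\le h|S|^h$, so $|Z|\le y^{O(1)}$.

A set that occurs $h$ times among the $N_i$ forms a $K_{h,h}$-model with its $h$ sets $Q_i$. These models are disjoint, and $H$ is a minor of $K_h$ and hence of $K_{h,h}$. So $|A|<hk$. Consequently Branching Rule~\ref{br:apex} creates $y^{O(k)}$ instances $(G-A,T_B)$, each with $T_B\subseteq Z\setminus A$ and $|T_B|\le|T|+O(k)$.

Apply Reduction Rule~\ref{rr} exhaustively to $(G-A,Z\setminus A)$, and call the resulting graph $G'$. Then $\nu(G')<k$, and $\Pi(G-A,T_B)=\Pi(G',T_B)$ for every $B$.

We claim that $G'$ is small. In a rooted model of $G'$, the branch set of $z\in Z\setminus A$ meets $Z$ only in $z$, and all other branch sets avoid $Z$. So each component of $G'-(Z\setminus A)$ is a minor of a component $C$ of $G-Z$, and its neighbors lie in $N_G(C)\setminus A$. It thus has treewidth at most $t$ and at most $b$ neighbors. The components with any given neighborhood together form a protrusion. By Lemma~\ref{le:prot},
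\[
|V(G')|\le|Z|+\gamma(|Z|+1)^b\le y^{O(1)}.
\]
Lemmas~\ref{le:safe} and~\ref{le:tree} now give $|\Pi(G,T)|\le2^{O(|T|+k\log y)}$. Finally, $k\log y\le k\log k+2(|T|+1)$.
\end{proof}

\begin{reminder}{Theorem~\ref{th:main}}
\textsc{$\C$-packing} can be solved deterministically in time $2^{O(k\log k)}\cdot n^2$.
\end{reminder}
\begin{proof}
We use the algorithm of Kim et al.~\cite{KLP}. In time $2^{O(\sigma)}\cdot n^2$ it finds at most $\sigma$ vertices whose deletion makes $G$ $H$-minor-free, or reports that there is no such set. Our algorithm has four steps.
\begin{enumerate}
\item Search for such a set $S$. If there is none, return \YES.
\item Compute a nice tree decomposition of $G-S$ of width at most $t$~\cite{Bod}. Regard $S$ as present at every node, and insert nodes introducing the edges incident with $S$. This gives $O(\sigma n)$ nodes. Let $G_\alpha$ consist of $S\cup V_\alpha$ and the edges introduced at or below $\alpha$.
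\item Compute the profiles $\Pi(G_\alpha,S\cup X_\alpha)$ from the leaves up. If one of them has more than $2^{c(\sigma+t+1+k\log k)}$ shapes, return \YES.
\item The profile at the root is $\Pi(G,S)$. Return the answer given by Lemma~\ref{le:decide}.
\end{enumerate}
If step 1 or step 3 returns \YES, then $\nu(G)\ge k$ by Proposition~\ref{pr:ep} or Theorem~\ref{th:count}, respectively. So the answer is always correct.

In step 3, each node glues a vertex, an edge or the graph of a second child to the graph of its child, or it shrinks the boundary. By Lemma~\ref{le:glue}(b), its profile is obtained by trying all pairs of shapes and removing duplicates, which is a test for isomorphism of labelled forests. This takes time $2^{O(k\log k)}$ per node. Step 4 takes time $2^{O(k\log k)}\cdot n$.
\end{proof}

\section{Conclusion and open problems}

Our algorithm contains constants and finite tables that depend on $\C$, and we have only shown that they exist. It also uses exponential space. Only its first step takes superlinear time in $n$. Since $H$ is connected, the algorithm of~\cite{FLMS} can be used there instead, which lowers the factor $n^2$ to $n\log^2n$.

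Theorem~\ref{th:count} is tight, so a faster algorithm cannot list whole profiles. We prove no lower bound for the packing problems themselves. Can \textsc{$K_4$-minor packing} be solved in time $2^{O(k)}\cdot n^{O(1)}$, like its dual?

The treewidth hypothesis cannot simply be omitted from Theorem~\ref{th:main}: for the class of graphs that are not 3-colorable, the case $k=1$ is already coNP-hard. It would still be interesting to know whether our bound extends to \textsc{$\F$-minor packing} when $\F$ has no planar member.

\appendix

\section{Deferred proof for the protrusion rule}

The proof is a pumping argument along linked separators, as in Lagergren's work on obstructions~\cite{Lag}.

\begin{reminder}{Lemma~\ref{le:prot}}
Every protrusion of a reduced instance has at most $\gamma$ vertices.
\end{reminder}
\begin{proof}
Let $X$ be a nonempty protrusion of a reduced instance $(G,T)$, and put $B=N(X)$. For $U\subseteq X$ put $\partial U=N(U)\cap X$, and call $|\partial U|$ the \emph{order} of $U$. A \emph{chain} is a strictly decreasing sequence of subsets of $X$. Let $\ell$ be a constant larger than the number of possible profiles on any boundary of size at most $b+t+1$.

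\begin{claim}\label{cl:pump}
Let $U_1\supsetneq\dots\supsetneq U_\ell$ be a chain of sets of order at most $j\le t+1$. Then some set $U$ with $U_\ell\subseteq U\subseteq U_1$ has order less than $j$.
\end{claim}
\begin{proofof}
Suppose not. Then every $U_i$ has order exactly $j$. The graph $K=G[(U_1\cup\partial U_1)\setminus U_\ell]$ contains $\partial U_\ell$ and $\partial U_1$. Suppose that a set $C$ of fewer than $j$ vertices separates these two sets in $K$. The vertices reachable from $U_\ell$ in $G[X]-C$ would then form a set $U$ with $U_\ell\subseteq U\subseteq U_1$ and $\partial U\subseteq C$, contrary to our assumption. By Menger's theorem, $K$ therefore has $j$ disjoint paths from $\partial U_\ell$ to $\partial U_1$.

Each of these paths starts in $U_i\cup\partial U_i$ and ends outside $U_i$, so it meets $\partial U_i$. As $|\partial U_i|=j$, it does so exactly once. Its earlier vertices lie in $U_i$, and its later vertices do not. We name each vertex of $\partial U_i$ after the path containing it.

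Let $G_i$ have vertex set $U_i\cup\partial U_i\cup B$, boundary $\partial U_i\cup B$, and all edges of $G$ with an end in $U_i$. By the choice of $\ell$, there are $i<i'$ such that $G_i$ and $G_{i'}$ have the same profile under this naming. In $G=(G-U_i)\cup G_i$, replace $G_i$ by a copy of $G_{i'}$. The resulting graph $G'$ has fewer vertices, and $\Pi(G',T)=\Pi(G,T)$ by Lemma~\ref{le:glue}(b).

Moreover, $(G',T)$ is a rooted minor of $(G,T)$. As the branch set of $u\in\partial U_i$ take the segment of its path from $\partial U_{i'}$ to $u$. Apart from $u$, this segment lies in $U_i\setminus U_{i'}$. All other branch sets are singletons. This contradicts the assumption that $(G,T)$ is reduced.
\end{proofof}

We deduce that, for $j\le t+1$, a chain of sets of order at most $j$ has fewer than $\ell^{j+1}$ members. For $j=0$ this is Claim~\ref{cl:pump}. For $j>0$, cut a chain of length $\ell^{j+1}$ into $\ell^j$ consecutive blocks of length $\ell$. Applying the claim to each block gives a chain of $\ell^j$ sets of order at most $j-1$, which is impossible by induction.

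Now take a nice tree decomposition of $G[X]$ of width at most $t$. The sets $V_\alpha\setminus X_\alpha$ have order at most $t+1$. Walk from the root to a leaf, always moving to a child with the largest such set. The sets decrease from $X$ to $\emptyset$, and a set of size $x\ge2$ is followed by one of size at least $x/2$. So they contain a chain of length at least $\log_2|X|$, and $|X|\le\gamma:=2^{\ell^{t+2}}$.
\end{proof}

\section{Deferred proofs of Lemmas~\ref{le:mark} and~\ref{le:small}}

\begin{proof}[Proof of Lemma~\ref{le:mark}]
Take a tree decomposition of $G-S$ of width at most $t$, and start with $A=Y=\emptyset$. To \emph{mark} a node means to add its bag to $Y$. Process each node $\alpha$ after its children, as follows.
\begin{itemize}
\item If some connected set $Q\subseteq V_\alpha\setminus Y$ has at least $h$ neighbors in $S\setminus A$, record one such set as the next $Q_i$, and $h$ of these neighbors as $N_i$. Mark $\alpha$. If the set $N_i$ has now been recorded $\theta$ times, add it to $A$.
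\item Otherwise, mark $\alpha$ if it has two children whose subtrees both contain a marked node.
\end{itemize}
Property (b) holds because a recorded set is disjoint from the current set $A$. The marked nodes are the closure under lowest common ancestors of the $\rho$ nodes marked in the first case. So $|Y|\le2(t+1)\rho$ by Observation~\ref{ob:lca}.

The procedure has the following invariant: once $\alpha$ has been processed, every connected subset of $V_\alpha\setminus Y$ has fewer than $h$ neighbors in $S\setminus A$. In the second case this is immediate. In the first case $X_\alpha\subseteq Y$, so such a subset lies in $V_{\alpha'}$ for a child $\alpha'$, and induction applies. The invariant persists because $A$ and $Y$ only grow.

Let $Q_i$ be recorded at $\alpha$. A set recorded later is connected and avoids $X_\alpha$, so it is either contained in $V_\alpha$ or disjoint from it. The invariant excludes the former. Hence the sets $Q_i$ are disjoint. A node marked after $\alpha$ is not a descendant of $\alpha$, so its bag meets $V_\alpha$ only within $X_\alpha$. Thus $Q_i\cap Y\subseteq X_\alpha$ at the end, which completes (a).

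Let $C$ be a component of $G-(S\cup Y)$. By the invariant at the root, $C$ has at most $h-1$ neighbors in $S\setminus A$. The nodes whose bags meet $C$ lie in one component of the unmarked part of the tree. A neighbor of $C$ in $Y$ occurs both in this component and in a marked bag. By Observation~\ref{ob:lca}, it therefore occurs in one of at most two adjacent marked bags. So $C$ has at most $h-1+2(t+1)=b$ neighbors outside $A$.
\end{proof}

The next lemma is known up to constants from the work of Kostochka and Pyber~\cite{KP}. We include a short proof, which uses the layering argument of Fiorini et al.~\cite{FJTW}.

\begin{lemma}\label{le:dense}
A graph with at most $N$ vertices and minimum degree $d\ge16^h$ has a $K_h$-model with at most $6h^3\log N/\log d$ vertices.
\end{lemma}
\begin{proof}
Put $g=d^{1/h}/4$ and $r=\lfloor\log_gN\rfloor+1$. Then $g\ge d^{1/(2h)}\ge4$, so $r\le3h\log N/\log d$. The \emph{density} of a nonempty graph is its number of edges divided by its number of vertices. We prove the following by induction on $j$. Every bipartite graph with at most $N$ vertices and density at least $\delta_j:=(4g)^{j-1}$ has a $K_j$-model in which each branch set contains an edge and has at most $2+jr$ vertices. For $j=1$, take any edge.

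Let $j\ge2$, and pass to a vertex-minimal induced subgraph of density at least $\delta_j$. In it, every vertex set $U$ is incident with at least $\delta_j|U|$ edges. Fix an edge $vv'$. Let $L_i$ be the set of vertices at distance $i$ from $v$, and put $B_i=L_0\cup\dots\cup L_i$. Since $g^r>N$, some $p<r$ satisfies $|B_{p+1}|\le g|B_p|$. All edges incident with $B_p$ lie within $B_{p+1}$, so $B_{p+1}$ induces a graph of density at least $\delta_j/g$.

Every edge joins two consecutive layers, and every vertex lies in at most two pairs of consecutive layers. So for some $i\le p$, the set $L_i\cup L_{i+1}$ induces a graph of density at least $\delta_j/(2g)=2\delta_{j-1}$. This graph is not a star, and hence $i\ge1$. After deleting $v'$ from it, if present, the density is at least $2\delta_{j-1}-1\ge\delta_{j-1}$. Induction gives a $K_{j-1}$-model in the remaining graph.

Each branch set of this model contains an edge, and therefore a vertex of $L_i$. Take a shortest path from $v$ to one such vertex in each branch set, and omit its last vertex. These paths, together with the edge $vv'$, form the $j$-th branch set. This completes the induction.

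The graph in the lemma has a bipartite subgraph of density at least $d/4\ge\delta_h$. So it has a $K_h$-model with at most $h(2+hr)\le2h^2r$ vertices.
\end{proof}

\begin{reminder}{Lemma~\ref{le:small}}
Let $(G,T)$ be reduced, let $S\supseteq T$ be a modulator, and let $s\ge\max\{|S|,1\}$. If $G$ has $m=Ds$ edges with $D\ge D_0$, then $G$ has an $H$-model with at most $c_1\log m/\log D$ vertices.
\end{reminder}
\begin{proof}
Apply Lemma~\ref{le:mark} with $\theta=\infty$, and put $Z=S\cup Y$. The components of $G-Z$ with any given neighborhood form a protrusion, so together they have at most $\gamma$ vertices. Since $|Q_i\cap Y|\le t+1$, every path within a set $Q_i$ has at most $\lambda:=t+1+(t+2)\gamma$ vertices.

Call a graph \emph{shallow} if $G$ contains a subdivision of it in which each edge is subdivided at most $\lambda$ times. The graph $G$ is shallow, and so is every subgraph of a shallow graph. If $K_h$ is shallow, then $G$ has an $H$-model of constant size, and we are done because $m\ge D$. So assume that it is not.

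Let $d\ge1$ be the largest minimum degree of a shallow graph. Every shallow graph $J$ is $d$-degenerate. Hence it has at most $d|V(J)|$ edges and at most $(d+1)^{b-1}|V(J)|$ nonempty cliques of size at most $b$. We use two shallow graphs to bound $m$ in terms of $d$, following the counting method of~\cite{KLP}.

Start with the edgeless graph on $S$, and go through $Q_1,\dots,Q_\rho$. At step $i$ the set $N_i$ is not a clique, as $K_h$ is not shallow. Add a missing edge within $N_i$, and realize it by a path through $Q_i$. The result is a shallow graph with $\rho$ edges. Thus $\rho\le ds$ and $|Z|\le(2t+3)ds$.

Next start with the edgeless graph on $Z$, and go through the distinct neighborhoods of the components of $G-Z$. If the current neighborhood is not yet a clique, add a missing edge within it, and realize it through a component with this neighborhood. The result is again shallow. Each neighborhood either contributed an edge or is a clique of size at most $b$, possibly empty. Therefore
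\[
|V(G)|\le|Z|+\gamma\bigl(1+d|Z|+(d+1)^{b-1}|Z|\bigr),
\]
and $m\le d|V(G)|=O(d^{b+1}s)$. For a large enough constant $D_0$, this implies $d\ge16^h$ and $D\le d^{b+2}$.

Take a shallow graph $J$ of minimum degree $d$. Then $|V(J)|\le|E(J)|\le m$. By Lemma~\ref{le:dense}, $J$ has a $K_h$-model with $v=O(\log m/\log D)$ vertices. Spanning trees of the branch sets, with one edge between each pair of them, use at most $v+h^2$ edges. Replacing these edges by their paths in $G$ gives a $K_h$-model, and hence an $H$-model, with at most $v+\lambda(v+h^2)=O(\log m/\log D)$ vertices.
\end{proof}

\section{Deferred proofs of Lemmas~\ref{le:span} and~\ref{le:decide}}

Put $\beta=2(w+1)$. Both proofs use the following decomposition.

\begin{lemma}\label{le:parts}
Let $L$ be a minimal member of $\C$ and let $X\subseteq V(L)$. There are a set $Z$ with $X\subseteq Z\subseteq V(L)$ and edge-disjoint subgraphs $L_1,\dots,L_p$ with union $L$, where $p\le6(|X|+1)$, such that:
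\begin{enumerate}
\item[(a)] each vertex outside $Z$ lies in only one $L_i$;
\item[(b)] each set $B_i:=V(L_i)\cap Z$ has at most $\beta$ vertices;
\item[(c)] there is a tree on $\{1,\dots,p\}$ in which $\{i:z\in B_i\}$ is connected for every $z\in Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Deleting a vertex from $L$ leaves no subgraph in $\C$, so $\tw(L)\le w$. In a tree decomposition of width at most $w$, mark the root and one node containing each vertex of $X$. Close the marked set under lowest common ancestors. This gives at most $2(|X|+1)$ marked nodes. Let $Z$ be the union of their bags.

Partition the tree into the single marked nodes and the components of the unmarked part. The tree is binary and its root is marked, so there are at most $6(|X|+1)$ classes. Let $V(L_i)$ be the union of the bags in the $i$-th class, and assign each edge of $L$ to one class containing both its ends. A vertex outside $Z$ occurs in no marked bag, which gives (a). Observation~\ref{ob:lca} gives (b), and contracting the classes gives (c).
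\end{proof}

We use the following theorem of Win~\cite{Win}. Let $\Delta\ge3$, and let $K$ be a connected graph such that $K-X$ has at most $(\Delta-2)|X|+2$ components for every $X\subseteq V(K)$. Then $K$ has a spanning tree of maximum degree at most $\Delta$.

\begin{reminder}{Lemma~\ref{le:span}}
Every minimal member $L$ of $\C$ has a spanning forest with maximum degree at most $\Delta$ and at most $\Delta$ components.
\end{reminder}
\begin{proof}
Let $a$ bound the number of types over any set of at most $\beta$ vertices. Take $X\subseteq V(L)$ and apply Lemma~\ref{le:parts}.

Each graph $L_i-B_i$ has at most $a$ components. To see this, order its components, and consider the subgraph of $L_i$ induced by $B_i$ and the first $j$ of them. If there were more than $a$ components, two values $j<j'$ would give the same type over $B_i$. Deleting the components $j+1,\dots,j'$ from $L$ would then leave a member of $\C$, contrary to minimality.

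Consequently $L-X$ has at most $ap+|Z|\le a'(|X|+1)$ components, where $a'=6(a+\beta)$. Taking $X=\emptyset$ shows that $L$ has at most $a'$ components. Each of them satisfies the hypothesis of Win's theorem with $\Delta:=2a'+2$.
\end{proof}

A \emph{template} consists of:
\begin{itemize}
\item a rooted tree with a set $B_i$ of at most $\beta$ abstract vertices at each node $i$, such that the nodes containing any given abstract vertex form a subtree;
\item a type $\tau_i$ over $B_i$ and a shape $\pi_i$ on $B_i$ for each node $i$;
\item a subset of $\bigcup_iB_i$, whose elements are called \emph{anchors}.
\end{itemize}
It is \emph{accepting} if gluing graphs of the types $\tau_i$ along their common abstract vertices yields a member of $\C$. This does not depend on the graphs chosen, and it can be tested by composing types along the tree.

A \emph{plan} is a sequence of $k$ accepting templates with disjoint sets of nodes and of abstract vertices. Write $p$ for its total number of nodes, $Z$ for the set of its abstract vertices, and $X$ for the set of its anchors. Up to renaming, a plan is described by an ordered forest with $p$ nodes and a constant amount of data at each node. These data are $|B_i|$, the identifications with the set at the parent, $\tau_i$, $\pi_i$ and $X\cap B_i$. So all plans with at most $p$ nodes can be listed in time $2^{O(p)}$.

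Let $\phi:X\to S$ be injective. A \emph{realization} of the plan and $\phi$ consists of an injective extension $\phi:Z\to V(G)$ with $\phi(Z\setminus X)\cap S=\emptyset$, and of edge-disjoint subgraphs $L_i$ of $G$ of type $\tau_i$ over $\phi(B_i)$. We require that the \emph{interiors} $V(L_i)\setminus\phi(B_i)$ are pairwise disjoint and avoid $S\cup\phi(Z)$. A realization yields $k$ disjoint members of $\C$, one for each template.

\begin{lemma}\label{le:realize}
Let $S$ be a modulator of $G$ with $|S|\le\sigma$. Given a plan with $p$ nodes and an injection $\phi:X\to S$, one can test for a realization in time $2^{O(p)}\cdot\sigma^{O(1)}n$.
\end{lemma}
\begin{proof}
Use the decomposition and the graphs $G_\alpha$ from step 2 of the algorithm. Every vertex receives a \emph{role}: it is unused, it is the image of a specified element of $Z$, or it is interior to a specified $L_i$. The roles in $S$ are fixed by $\phi$. For a partial realization in $G_\alpha$ we record:
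\begin{itemize}
\item the roles of the at most $t+1$ vertices of $X_\alpha$;
\item the set of elements of $Z\setminus X$ that have an image in $V_\alpha$;
\item for each $i$, the type of the part of $L_i$ chosen so far. Its boundary consists of $B_i$ and the vertices of $X_\alpha$ interior to $L_i$. Elements of $B_i$ without an image count as isolated vertices.
\end{itemize}
These boundaries have at most $\beta+t+1$ vertices, and $|Z|\le\beta p$. So there are $2^{O(p)}$ records.

An introduced vertex may take any role other than an anchor or an element of $Z$ that is already placed. An introduced edge is either unused or added to one $L_i$ whose current boundary contains both its ends. A forgotten interior vertex is removed from the boundary of its $L_i$. At a join node we combine two records if their roles agree and no element of $Z\setminus X$ is placed on both sides outside the bag.

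In each case the graphs being united share only boundary vertices, so the composition tables give the new types. By induction we compute exactly the records of the partial realizations. At the root we look for a record in which all of $Z\setminus X$ is placed and the types are the $\tau_i$.
\end{proof}

\begin{reminder}{Lemma~\ref{le:decide}}
Given $(G,k)$, a modulator $S$ with $|S|\le\sigma$, and $\Pi(G,S)$, one can solve \textsc{$\C$-packing} in time $|\Pi(G,S)|\cdot2^{O(k\log k)}\cdot n$.
\end{reminder}
\begin{proof}
List the plans with at most $6(|S|+k)$ nodes. Keep a plan only if gluing its shapes $\pi_i$ gives a forest of maximum degree at most $\Delta$, and the shape $\pi$ of this forest on the anchors $X$ has at most $\Delta k$ components. For each remaining plan, go through all sets $T\subseteq S$, all $\pi'\in\Pi(G,T)$, and all isomorphisms from $\pi$ to $\pi'$ that map $X$ onto $T$. Let $\phi$ be the restriction of the isomorphism to $X$, and apply Lemma~\ref{le:realize}. Answer \YES{} exactly when some test succeeds.

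A successful test gives a packing. Conversely, suppose that a packing exists. We may assume that its members are minimal. Let $T$ be the set of vertices of $S$ that it uses, and let $F$ be the union of the $k$ spanning forests from Lemma~\ref{le:span}. Apply Lemma~\ref{le:parts} to each member and its vertices in $S$. The sets $B_i$, the types of $(L_i,B_i)$, the shapes $\sh(F\cap L_i,B_i)$ and the anchors $T$ form a plan with at most $6(|S|+k)$ nodes.

By Lemma~\ref{le:glue}(a), the shape $\pi$ of this plan is $\sh(F,T)$. It has at most $\Delta k$ components and belongs to $\Pi(G,T)$. A renamed copy of the plan is on our list, and undoing the renaming extends to one of the isomorphisms that we try. The packing itself is a realization for this choice, so that test succeeds.

It remains to count the tests. There are $2^{O(|S|+k)}$ plans and $2^{|S|}$ sets $T$. Each profile $\Pi(G,T)$ is obtained from $\Pi(G,S)$ and is no larger. To list the isomorphisms, root every component of $\pi$ and choose the images of the roots. Then choose the image of every other vertex among the neighbors of the image of its parent. Both forests have at most $2|S|$ vertices and maximum degree at most $\Delta$, so the number of choices is at most
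\[
(2|S|+1)^{\Delta k}\cdot\Delta^{2|S|}=2^{O(k\log k)}.
\]
Each test takes time $2^{O(k\log k)}\cdot n$, which gives the stated bound.
\end{proof}

\end{document}
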